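\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\Q}{\mathfrak{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,\mathrm{d}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{Bending lowers the Sobolev constants of a waveguide}
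\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Among the planar domains through which a disc of given radius can travel from one end to another, the straight strip is shown to be the unique maximizer of the Dirichlet Sobolev constant, for every exponent $p>2$. In particular, every bent and asymptotically straight strip carries a nonlinear ground state. This is the nonlinear version of the theorem of Exner--\v{S}eba and Goldstone--Jaffe, and it answers a question of Fournais, Le Treust, Raymond and Van Schaftingen. In any dimension, we prove the strict inequality for tubes of small curvature and we compute the curvature term in the thin limit. The proofs use a way of bending the straight ground state that preserves its energy exactly.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Description of the problem}
A bend in a Dirichlet waveguide always pushes the bottom of the spectrum down. We ask whether it has the same effect on the optimal Sobolev constants, that is, on the energy of the nonlinear ground states.

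\subsubsection{Geometric context}
Let $d\geq2$. Points are written $z=(x,y)\in\R\times\R^{d-1}$, the canonical basis is $(e_0,e_1,\dots,e_{d-1})$, and the straight tube is
\[\Sigma=\{(x,y):|y|<1\}\,.\]
A \emph{curve} is a map $\gamma:\R\to\R^d$ with $|\gamma'|=1$ and $\gamma'$ Lipschitz. It has a parallel frame (see \cite{Bi}): there are a Lipschitz map $\cR:\R\to SO(d)$ and a bounded Borel map $\kappa:\R\to\R^{d-1}$ such that
\begin{equation}\label{eq.frame}
\cR e_0=\gamma'\,,\qquad \cR'(\xi,\eta)=\cR(-\kappa\cdot\eta,\ \xi\kappa)\quad\text{for }(\xi,\eta)\in\R\times\R^{d-1}\,.
\end{equation}
The curvature is $|\kappa|=|\gamma''|$. We denote by $T_h(\gamma)$ the set of points at distance less than $h$ from $\gamma(\R)$.

\begin{definition}
The tube $T_h(\gamma)$ is a \emph{waveguide} if $h\|\kappa\|_\infty<1$ and if the map $(s,y)\mapsto\gamma(s)+\cR(s)(0,hy)$ is injective on $\Sigma$.
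\end{definition}
In this case $|\gamma(s)|\to\infty$ as $|s|\to\infty$, for reasons of volume. The \emph{tubular coordinates} $(s,y)$ then parametrize $T_h(\gamma)$, with metric $(1-h\kappa\cdot y)^2\dx s^2+h^2|\mathrm{d}y|^2$. In the plane we consider a much larger class of domains.

\begin{definition}\label{def.channel}
A connected open set $\Omega\subset\R^2$ is a \emph{channel} if there are a closed disc $D$ and a continuous path $c:\R\to\R^2$, with $|c(t)|\to\infty$ as $|t|\to\infty$, such that
\begin{enumerate}[i.]
\item for all $t$, the open unit disc centered at $c(t)$ lies in $\Omega$,
\item for large $t$, the points $c(t)$ and $c(-t)$ lie in different components of $\Omega\setminus D$.
\end{enumerate}
\end{definition}
Every planar waveguide $T_1(\gamma)$ is a channel. A channel may also have corners, branches, holes, or an irregular boundary.

\subsubsection{Minimization problem}
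Let $p\in(2,2^*)$, where $2^*=\frac{2d}{d-2}$ and $2^*=\infty$ if $d=2$. Let $\Lambda$ be the first Dirichlet eigenvalue of the unit ball of $\R^{d-1}$, and fix a constant $V>-\Lambda$. The main case is $V=0$. For an open set $\Omega\subset\R^d$ we let
\begin{equation}\label{eq.Sobo}
\lambda(\Omega,p)=\inf_{\psi\in\sH^1_0(\Omega)\setminus\{0\}}\frac{\Q(\psi)}{\|\psi\|_{\sL^p}^2}\,,\qquad \Q(\psi)=\int|\nabla\psi|^2+V\psi^2\,.
\end{equation}
All functions are real-valued. The constant $\lambda(\Omega,p)$ does not increase when $\Omega$ is enlarged. When it is positive and attained, a multiple of the minimizer is a least energy solution of
\begin{equation}\label{eq.NLS}
-\Delta u=f(u):=u^{p-1}-Vu\,,\qquad u>0\,,\qquad u\in\sH^1_0(\Omega)\,.
\end{equation}

\subsubsection{Mathematical context and motivations}
For $p=2$, Exner and \v{S}eba \cite{ES} discovered that a thin bent strip has an eigenvalue below its essential spectrum. Goldstone and Jaffe \cite{GJ} removed the thinness assumption, and general versions can be found in \cite{DE,CDFK}. In the thin limit, the bend acts as the attractive potential $-|\kappa|^2/4$.

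For $p>2$, the infimum is attained on $\Sigma$ (see \cite{BBP} for general Steiner symmetric sets), whereas \eqref{eq.NLS} has no solution on a half-strip \cite{EL}. Existence results for \eqref{eq.NLS} were obtained by Kurata, Shibata and Tada \cite{KST} in domains with cylindrical ends, and by Shibata \cite{Sh} in bent strip-like domains. These are the closest predecessors of Corollary~\ref{cor.exist} below. For thin tubes, multibump solutions are constructed in \cite{ACP} and the weakly nonlinear dynamics is studied in \cite{MR}.

Our starting point is the paper of Fournais, Le Treust, Raymond and Van Schaftingen \cite{FLRV}. They find the leading term of the Sobolev constant of a shrinking strip of variable width, which depends only on the maximal width. In \cite[Section 8]{FLRV} they raise two problems on waveguides. The first is to decide whether, when the width is constant, the ground state energy is strictly below the energy at infinity. The second is to describe the effect of the curvature on the asymptotics.

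The linear argument does not apply. It uses test functions that vary arbitrarily slowly along the tube, while the nonlinear ground state $U$ of $\Sigma$ is localized at the scale of the width. If $U$ is transplanted to $T_1(\gamma)$ by tubular coordinates, its $\sL^p$ norm is unchanged, but its energy \emph{increases} by
\[\int_\Sigma\frac{(\kappa\cdot y)^2}{1-(\kappa\cdot y)^2}\,|\partial_xU|^2\,.\]
This loss has the same order as the expected gain, and $U$ is not explicit.

\subsection{Main results}
Our main theorem settles the first problem for all exponents and all bends.

\begin{theorem}\label{theo.1}
Let $d=2$, $V=0$ and $p\in(2,\infty)$.
\begin{enumerate}[\rm (i)]
\item For every curve with $0<\|\kappa\|_\infty\leq1$, we have $\lambda(T_1(\gamma),p)<\lambda(\Sigma,p)$.
\item For every channel $\Omega$, we have
\[\lambda(\Omega,p)\leq\lambda(\Sigma,p)\,,\]
with equality if and only if $\Omega$ is a straight strip of width $2$.
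\end{enumerate}
\end{theorem}

In (i), the curvature may change sign and need not decay, and the tube may overlap itself.

\begin{corollary}\label{cor.exist}
Let $d=2$, $V=0$ and $p\in(2,\infty)$. If $T_1(\gamma)$ is a waveguide and $\kappa(s)\to0$ as $|s|\to\infty$, then $\lambda(T_1(\gamma),p)$ is attained.
\end{corollary}

\begin{remark}\label{rem.V}
The proof of Theorem~\ref{theo.1} is written so as to cover also the case $-\pi^2/4<V<0$, $2<p\leq4$, which includes the cubic equation.
\end{remark}

\subsection{Further results}
\subsubsection{Arbitrary dimension and potential}
The strict inequality holds for all $d$ and $V$ under a bound on the curvature alone.

\begin{theorem}\label{theo.2}
Let $d\geq2$, $p\in(2,2^*)$ and $V>-\Lambda$. There exists $\kappa_0=\kappa_0(d,p,V)>0$ such that every curve with $0<\|\kappa\|_\infty\leq\kappa_0$ satisfies $\lambda(T_1(\gamma),p)<\lambda(\Sigma,p)$. If moreover $T_1(\gamma)$ is a waveguide and $\kappa$ tends to $0$ at infinity, then $\lambda(T_1(\gamma),p)$ is attained.
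\end{theorem}

\subsubsection{Thin waveguides}
The next theorem answers the second problem for waveguides of constant width.

\begin{theorem}\label{theo.3}
Let $d\geq2$, $p\in(2,2^*)$ and $V=0$. There exists $\mathfrak{c}=\mathfrak{c}(d,p)>0$ with the following property. If $\kappa$ is uniformly continuous and $T_h(\gamma)$ is a waveguide for small $h$, then, as $h\to0$,
\[\lambda(T_h(\gamma),p)=h^{d-2-\frac{2d}{p}}\Big(\lambda(\Sigma,p)-\mathfrak{c}\,\|\kappa\|_\infty^2\,h^2+o(h^2)\Big)\,.\]
If $\psi_h$ are $\sL^p$-normalized minimizers then, for all $\eps>0$, their $\sL^p$ norm on the part of the tube where $|\kappa(s)|\leq\|\kappa\|_\infty-\eps$ tends to $0$.
\end{theorem}

The constant $\mathfrak{c}$ is given in \eqref{eq.c}. It plays the role of the constant $\frac14$ of the linear theory.

\subsection{Strategy and organization of the paper}
The normal line to the level set of $U$ at $z$ meets the axis at a point $S(z)e_0$. We roll the axis along $\gamma$, and we move $z$ by the rigid motion reached when this point touches the curve. The resulting map preserves $|\nabla U|$, and its Jacobian is $1$ plus an odd function of $y$. Hence the energy and the $\sL^p$ norm are both preserved, provided the Jacobian stays positive. The bent function does not solve \eqref{eq.NLS}, so it can be improved.

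This last step follows the pattern of \cite{GJ}. The cancellation by oddness is the one behind Hotelling's tube formula \cite{Ho}, which also appears in the study of the Cheeger constant of curved strips \cite{KP}. The main difficulty is to show that, in the plane, the Jacobian stays positive up to the critical curvature $|\kappa|=1$.

Section~\ref{sec.2} collects the properties of $U$. In Section~\ref{sec.3} we study the rolling map. Section~\ref{sec.4} contains the estimate of its Jacobian and the proof of Theorem~\ref{theo.1}~(i). In Section~\ref{sec.5} we treat general channels and the existence of minimizers. Theorem~\ref{theo.3} is proved in Section~\ref{sec.6}, and Section~\ref{sec.7} lists what remains open.

\section{Ground states of the straight tube}\label{sec.2}
In this section $d$, $p$ and $V$ are arbitrary. Subscripts $x$ and $y$ denote derivatives, and $\partial_j=\partial/\partial y_j$.

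\subsection{Existence and symmetry}
We use the following standard fact: $\lambda(\Sigma,p)>0$, and every $\sL^p$-normalized minimizing sequence converges in $\sH^1_0(\Sigma)$, up to extraction and translations in $x$. It follows from concentration-compactness \cite{Li}; see also \cite[Section 2 and Lemma 7.2]{FLRV}.

By elliptic regularity, a non-negative minimizer is positive, belongs to $\cC^3(\overline\Sigma)\cap\cC^\infty(\Sigma)$, and tends to $0$ at infinity. We call \emph{ground state} such a minimizer $U$, translated so that its maximum is reached on $\{x=0\}$ and normalized so that it solves \eqref{eq.NLS}. Thus
\begin{equation}\label{eq.norm}
\lambda(\Sigma,p)=\|U\|_{\sL^p}^{p-2}\,.
\end{equation}
We let $L=-\Delta-f'(U)$, and we write $\langle L\psi,\psi\rangle$ for its quadratic form.

\begin{lemma}\label{lem.sym}
A ground state is even in $x$ and radial in $y$. We have $U_x\leq0$ for $x\geq0$, and $\nabla_yU=-\mu y$ with $\mu$ continuous and positive on $\overline\Sigma$.
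\end{lemma}
\begin{proof}
We use the classical polarization argument (see for instance \cite{BWW}). Let $H=\{z\cdot e>t\}$, where $t>0$ and the unit vector $e$ is $\pm e_0$ or is orthogonal to $e_0$. Let $\bar z$ be the reflection of $z$ in $\partial H$. Extend $U$ by zero, and let $U^H(z)$ be the minimum of $U(z)$ and $U(\bar z)$ in $H$, and their maximum elsewhere. Then $U^H\in\sH^1_0(\Sigma)$ is a minimizer with the same norm, so it solves \eqref{eq.NLS}.

By the strong maximum principle, $U-U^H$ is either zero or positive throughout $\Sigma\cap H$. The second case means that $U(z)>U(\bar z)$ on $\Sigma\cap H$. This fails near $\partial\Sigma$ if $e\perp e_0$, and at the reflection of the maximum point if $e=\pm e_0$. Hence $U(z)\leq U(\bar z)$ in $H$, which gives the symmetry and the monotonicity.

The function $-\partial_1U$ is a non-negative solution of $Lm=0$ in $\{y_1>0\}$. The strong maximum principle and Hopf's lemma give $\mu>0$ in $\Sigma$. Hopf's lemma for $U$ gives $\mu>0$ on $\partial\Sigma$.
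\end{proof}

We can now define the functions used throughout the paper:
\begin{equation}\label{eq.def}
m=-\partial_1U=\mu y_1\,,\qquad b=-\frac{U_x}{\mu}\,,\qquad S=x-b\,.
\end{equation}
The functions $b$ and $S$ are odd in $x$ and radial in $y$. We have $b=0$ on $\partial\Sigma$, $b\geq0$ for $x\geq0$, and
\begin{equation}\label{eq.grad}
\nabla U=-\mu\,(b,y)=-\mu\,(z-Se_0)\,.
\end{equation}
Since $Lm=0$, we have $mL(m\varphi)=-\Div(m^2\nabla\varphi)$ for all smooth $\varphi$. The function $mS=y_1U_x-x\partial_1U$ is an infinitesimal rotation of $U$, so $L(mS)=0$. Therefore
\begin{equation}\label{eq.S}
\Div(m^2\nabla S)=0\quad\text{in }\Sigma\,.
\end{equation}

\subsection{Behavior at infinity}
We set $u_0(x)=U(x,0)$ and $\nu=\sqrt{\Lambda+V}$.

\begin{lemma}\label{lem.bounds}
The function $u_0$ decays exponentially, and there is $C>0$ such that
\[|D^jU|\leq Cu_0\quad(0\leq j\leq3)\,,\qquad \mu\geq u_0/C\,,\qquad |b|\leq C(1-|y|)\,,\qquad |U_x|\leq CU\,.\]
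The functions $b$ and $\log\mu$ belong to $\cC^2(\overline\Sigma)\cap\cC^\infty(\Sigma)$, and their first and second derivatives are bounded. If $d=2$, then
\begin{equation}\label{eq.limb}
\lim_{x\to+\infty}b(x,y)=\frac{2\nu}{\pi}\,y\cot\frac{\pi y}{2}\,.
\end{equation}
\end{lemma}
\begin{proof}
Let $U^t=U(t+\cdot,\cdot)/u_0(t)$. It solves
\[(-\Delta+V)U^t=u_0(t)^{p-2}(U^t)^{p-1}\,.\]
Harnack's inequality along the axis and the monotonicity in $|y|$ give $U^t\leq Ce^{C|x|}$. By Schauder estimates, $(U^t)$ is relatively compact in $\cC^3_{\mathrm{loc}}(\overline\Sigma)$. Any limit $u$ as $t\to+\infty$ is a non-negative Dirichlet solution of $(-\Delta+V)u=0$, non-increasing in $x$, with $u(0)=1$.

Let $(\Lambda_n,\phi_n)_{n\geq1}$ be the Dirichlet eigenpairs of the cross section, with $\phi_1(0)=1$, and let $a_n(x)=\int u(x,y)\phi_n(y)\dx y$. Then $a_n''=(\Lambda_n+V)a_n$. Since $a_1$ is positive and non-increasing, it is a multiple of $e^{-\nu x}$. Since $|\phi_n|\leq C_n\phi_1$, we have $|a_n|\leq C_na_1$ on $\R$, which forces $a_n=0$ for $n\geq2$. Thus $U^t\to e^{-\nu x}\phi_1(y)$ in $\cC^3_{\mathrm{loc}}(\overline\Sigma)$. The limit is positive in $\Sigma$, so the convergence also holds in $\cC^\infty_{\mathrm{loc}}(\Sigma)$.

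We write $\mu=-|y|^{-2}y\cdot\nabla_yU$ near $\partial\Sigma$, and $\mu=-\int_0^1\partial_1^2U(x,\tau y_1,y_2,\dots)\dx\tau$ away from it. These formulas show that $\mu(t+\cdot,\cdot)/u_0(t)$ converges in $\cC^2_{\mathrm{loc}}(\overline\Sigma)$ to a positive function. This gives the bounds on $D^jU$, on $\mu$ and on the derivatives of $b$ and $\log\mu$. It also gives \eqref{eq.limb} and $u_0'/u_0\to-\nu$. The two remaining bounds follow from $b|_{\partial\Sigma}=0$ and $U=\int_{|y|}^1\rho\,\mu\dx\rho$.
\end{proof}

\subsection{A maximum principle}
The operator $L$ is not positive on $\Sigma$, but it is positive on the half-tube $\Sigma_+=\Sigma\cap\{y_1>0\}$.

\begin{lemma}\label{lem.MP}
The following properties hold.
\begin{enumerate}[\rm (i)]
\item There is $c_0>0$ such that $\langle L\psi,\psi\rangle\geq c_0\|\psi\|_{\sH^1}^2$ for all $\psi\in\sH^1_0(\Sigma_+)$, and for all $\psi\in\sH^1_0(\Sigma)$ that are odd in $y$.
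\item Let $D\subset\Sigma_+$ be open, and let $\chi\in\cC^2(D)\cap\cC(\overline D)\cap\sL^1(D)$ tend to $0$ at infinity. Assume that $\chi\geq0$ on $\partial D$ and that $L\chi+c\chi\geq0$ in $D$ for some function $c\geq0$. Then $\chi\geq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\langle L\psi,\psi\rangle\geq\int m^2|\nabla(\psi/m)|^2$ on $\sH^1_0(\Sigma_+)$. Indeed, equality holds on $\cC^\infty_c(\Sigma_+)$, and Fatou's lemma applies.

Suppose that coercivity fails. Then there is a sequence with $\Q(\psi_n)=1$ and $(p-1)\int U^{p-2}\psi_n^2\to1$. As $U$ tends to $0$ at infinity, a weak limit $\psi$ is non-zero and satisfies $\langle L\psi,\psi\rangle\leq0$. So $\psi$ is a multiple of $m$. This is impossible, since $m$ does not vanish on $\partial\Sigma\cap\{y_1>0\}$.

A function that is odd in $y$ splits according to its parity in each $y_j$. The pieces are orthogonal for both forms, and each is odd in at least one $y_j$. This proves (i).

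For (ii), let $\delta>0$ and $\psi=(-\chi-\delta)_+$. This function has compact support in $D$, and $L\chi\geq0$ on this support. Testing against $\psi$ gives
\[c_0\|\psi\|^2_{\sH^1}\leq\langle L\psi,\psi\rangle\leq\delta\int f'(U)\psi\leq C\delta\|\chi\|_{\sL^1}\,.\]
We conclude by letting $\delta\to0$.
\end{proof}

\section{Rolling a ground state along a curve}\label{sec.3}
We fix a ground state $U$ and a curve $\gamma$. For $z\in\Sigma$ we define
\begin{equation}\label{eq.Phi}
\Phi(z)=\gamma(S)+\cR(S)(z-Se_0)\,,\qquad K(z)=S_x\,y-b\,\nabla_yS\in\R^{d-1}\,,
\end{equation}
where $S=S(z)$. The function $K$ is bounded, odd in $y$, and independent of $\gamma$. The goal of this section is the following criterion.

\begin{proposition}\label{prop.roll}
Assume that $\|\kappa\|_\infty>0$ and that $\|\kappa\|_\infty|K(z)|<1$ for all $z\in\Sigma$. Then $\Phi(\Sigma)$ is open and $\lambda(\Phi(\Sigma),p)<\lambda(\Sigma,p)$.
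\end{proposition}

\subsection{Change of variables}
We introduce the vector fields
\[X_j=-y_je_0+be_j\quad(1\leq j\leq d-1)\,,\qquad X=\sum_j\kappa_j(S)X_j\,.\]
By \eqref{eq.grad} and \eqref{eq.Phi},
\begin{equation}\label{eq.XU}
X_j\cdot\nabla U=0\,,\qquad X_j\cdot\nabla S=-K_j\,.
\end{equation}
By \eqref{eq.frame}, we have almost everywhere
\begin{equation}\label{eq.DPhi}
D\Phi=\cR(S)\big(\mathrm{Id}+X(\nabla S)^{\mathsf T}\big)\,,\qquad J:=\det D\Phi=1-\kappa(S)\cdot K\,.
\end{equation}
The low regularity of $\kappa$ is harmless here: the preimage of a null set under $S$ is null in $\{\nabla S\neq0\}$, and $\kappa$ drops out where $\nabla S=0$.

\begin{lemma}\label{lem.push}
Under the assumptions of Proposition~\ref{prop.roll}, the set $\Phi(\Sigma)$ is open. For every Lipschitz function $\varphi$ with compact support in $\Sigma$, there is $\tilde\varphi\in\sH^1_0(\Phi(\Sigma))$ such that $\Q(\tilde\varphi)\leq\cE(\varphi)$ and $\|\tilde\varphi\|^p_{\sL^p}\geq\cN(\varphi)$, where
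\[\cE(\varphi)=\int_\Sigma\Big(\Big|\nabla\varphi-\frac{X\cdot\nabla\varphi}{J}\nabla S\Big|^2+V\varphi^2\Big)J\,,\qquad\cN(\varphi)=\int_\Sigma|\varphi|^pJ\,.\]
\end{lemma}
\begin{proof}
Let $z_0\in\Sigma$. As $z,z'\to z_0$, we have
\[\Phi(z')-\Phi(z)=A(z'-z)+o(|z'-z|)\,,\]
where $A$ is the matrix in \eqref{eq.DPhi} at $z_0$, with $\kappa(S)$ replaced by the mean of $\kappa$ between $S(z)$ and $S(z')$. These matrices are bounded, and $\det A\geq1-\|\kappa\|_\infty|K(z_0)|>0$. Hence $\Phi$ is locally bi-Lipschitz. It is open by invariance of domain.

We set
\[\tilde\varphi(w)=\Big(\sum_{\Phi(z)=w}\varphi(z)^2\Big)^{1/2}\,.\]
Near each point, $\tilde\varphi$ is the Euclidean norm of a finite family $(\varphi\circ\Psi_i)_i$, where the $\Psi_i$ are local inverses of $\Phi$. So $\tilde\varphi$ is Lipschitz with compact support in $\Phi(\Sigma)$, and
\[|\nabla\tilde\varphi|^2\leq\sum_i|\nabla(\varphi\circ\Psi_i)|^2\,,\qquad\tilde\varphi^p\geq\sum_i|\varphi\circ\Psi_i|^p\,.\]
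The lemma follows from the area formula and from the identity
\[(D\Phi)^{-\mathsf T}=\cR(S)\big(\mathrm{Id}-J^{-1}\nabla S\,X^{\mathsf T}\big)\,.\qedhere\]
\end{proof}

\subsection{The strict inequality}
The next identity measures how far the bent ground state is from being a solution.

\begin{lemma}\label{lem.div}
The field $W_j=(X_j\cdot\nabla S)\nabla U-(\nabla S\cdot\nabla U)X_j$ satisfies
\[W_j\cdot\nabla S=0\,,\qquad\Div W_j+(X_j\cdot\nabla S)f(U)=-|\nabla S|^2\partial_jU\,.\]
\end{lemma}
\begin{proof}
The first identity is clear. In the second one, the Hessian of $S$ cancels. By \eqref{eq.NLS}, the left-hand side equals
\[\nabla S\cdot\big(DX_j\nabla U-D^2U\,X_j\big)-(\nabla S\cdot\nabla U)\Div X_j\,.\]
We have $X_j=A_jz-Se_j$, where $A_jz=-y_je_0+xe_j$ defines a skew-symmetric matrix. Thus $DX_j=A_j-e_j(\nabla S)^{\mathsf T}$ and $\Div X_j=-\partial_jS$. Differentiating $X_j\cdot\nabla U=0$ gives $D^2U\,X_j=A_j\nabla U+\partial_jU\,\nabla S$. It remains to substitute these three formulas.
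\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.roll}]
Since $X\cdot\nabla U=0$ and $J-1$ is odd in $y$, we have the exact identities
\[\cE(U)=\Q(U)\,,\qquad\cN(U)=\|U\|^p_{\sL^p}\,.\]
Let $\psi\in\cC^\infty_c(\Sigma)$ and
\[F(\eps)=\cE(U+\eps\psi)-\lambda(\Sigma,p)\,\cN(U+\eps\psi)^{2/p}\,.\]
Then $F(0)=0$. By \eqref{eq.norm}, \eqref{eq.NLS} and $J=1+X\cdot\nabla S$,
\begin{align*}
\tfrac12F'(0)&=\int_\Sigma J\big(\nabla U\cdot\nabla\psi-f(U)\psi\big)-(X\cdot\nabla\psi)(\nabla S\cdot\nabla U)\\
&=\sum_j\int_\Sigma\kappa_j(S)\big(W_j\cdot\nabla\psi-(X_j\cdot\nabla S)f(U)\psi\big)\\
&=\int_\Sigma\big(\kappa(S)\cdot\nabla_yU\big)|\nabla S|^2\psi\,.
\end{align*}
For smooth $\kappa$, the last equality follows from Lemma~\ref{lem.div} by integration by parts. It extends to bounded $\kappa$ by mollification, since both integrands vanish where $\nabla S=0$.

We have $S=x$ on $\partial\Sigma$. So $(x,y)\mapsto(S,y)$ is a diffeomorphism near each point of $\partial\Sigma$, and it fixes that point. As $\kappa\neq0$ on a set of positive measure, so is $(\kappa(S)\cdot y)\,\mu|\nabla S|^2$. We can thus choose $\psi$ with $F'(0)\neq0$, and then $\eps$ with $F(\eps)<0$.

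Finally, let $\varphi_\delta=(U-\delta)_++\eps\psi$. The function $X\cdot\nabla\varphi_\delta=\eps X\cdot\nabla\psi$ is supported in a fixed compact set, on which $J$ is bounded from below. Hence $\cE(\varphi_\delta)$ and $\cN(\varphi_\delta)$ tend to $\cE(U+\eps\psi)$ and $\cN(U+\eps\psi)$ as $\delta\to0$. For small $\delta$, Lemma~\ref{lem.push} gives $\Q(\tilde\varphi_\delta)<\lambda(\Sigma,p)\|\tilde\varphi_\delta\|^2_{\sL^p}$.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem~\ref{theo.2}]
We choose $\kappa_0$ such that $\kappa_0\|K\|_\infty<1$ and $\kappa_0C^2<2$, with $C$ as in Lemma~\ref{lem.bounds}. Since $x=S+b$, we have
\[|\Phi(z)-\gamma(x)|\leq|y|+|\gamma(S+b)-\gamma(S)-b\gamma'(S)|\leq|y|+\tfrac12\kappa_0b^2<1\,.\]
Thus $\Phi(\Sigma)\subset T_1(\gamma)$, and Proposition~\ref{prop.roll} applies.
\end{proof}

\section{Excluding the folds in dimension two}\label{sec.4}
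In this section $d=2$, and we assume that either $V=0$, or $V<0$ and $p\leq4$. We prove the following estimates.

\begin{proposition}\label{prop.K}
We have $|K|<1$ and $b^2+y^2<1$ in $\Sigma$.
\end{proposition}

Both bounds become equalities on $\partial\Sigma$. They imply Theorem~\ref{theo.1}~(i). Indeed, the first one allows us to apply Proposition~\ref{prop.roll} whenever $0<\|\kappa\|_\infty\leq1$. The second one says that $|\Phi(z)-\gamma(S)|<1$, so that $\Phi(\Sigma)\subset T_1(\gamma)$.

We work in the quadrant $\Sigma_{++}=(0,\infty)\times(0,1)$, where $U_xU_y\geq0$. On $\Sigma_+$ we set
\[\ell=\log m=\log y+\log\mu\,.\]
The function $f$ and its derivatives are evaluated at $U$. On $(0,\infty)$,
\begin{equation}\label{eq.f}
f,\ f',\ f''\text{ are positive},\qquad f'/f\text{ and }f''/f\text{ are non-increasing}.
\end{equation}
This is clear if $V=0$. If $V<0$ and $p\leq4$, it follows from the formulas below, where $w=u^{p-2}$:
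\[f'^2-ff''=(p-1)w^2+(p-1)(4-p)|V|w+V^2\,,\qquad\frac{f''}{f}=\frac{(p-1)(p-2)u^{p-4}}{w+|V|}\,.\]

\subsection{Signs of some derivatives}
\begin{lemma}\label{lem.signs}
In $\Sigma_{++}$, we have
\begin{gather}
\frac{U_xU_y}{U}\leq U_{xy}\leq\frac{f'}{f}\,U_xU_y\,,\label{eq.a}\\
\mu_y\leq0\,,\label{eq.b}\\
\ell_{xy}\geq0\,.\label{eq.lxy}
\end{gather}
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem.MP}~(ii) four times. By Lemma~\ref{lem.bounds}, each function $\chi$ below is continuous on $\overline{\Sigma_{++}}$ and decays exponentially.

\emph{Proof of \eqref{eq.a}.} Let $P=U_xU_y$. From $\Delta U=-f$ we get
\[LU_{xy}=f''P\,,\qquad\Delta P=-2f'P-2fU_{xy}\,,\qquad\nabla U\cdot\nabla P=|\nabla U|^2U_{xy}-fP\,.\]
Hence, for a smooth function $k=k(U)$, the function $\chi=U_{xy}-kP$ satisfies
\begin{multline}\label{eq.chik}
L\chi+2\big(kf-k'|\nabla U|^2\big)\chi\\
=\Big[(k''+2kk')|\nabla U|^2+f''-kf'-3k'f-2k^2f\Big]P\,.
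\end{multline}
We take $k(u)=1/u$, and then $k=f'/f$. In both cases $k\geq0\geq k'$, so the coefficient of $\chi$ is non-negative. The bracket equals respectively
\[(p-2)^2U^{p-3}\geq0\qquad\text{and}\qquad(f''/f)'\,|\nabla U|^2-2f''\leq0\,.\]
By parity, $\chi=0$ on $\{x=0\}$ and on $\{y=0\}$. On $\{y=1\}$ we have $\chi=(1-\theta)U_{xy}$, where $\theta=\lim_{u\to0}uk(u)$. On this line $U_{xy}\geq0$, because $U_x$ vanishes there and is non-positive below. We have $\theta=1$ in the first case and $\theta\geq1$ in the second. The maximum principle, applied to $\chi$ and to $-\chi$ respectively, gives \eqref{eq.a}.

\emph{Proof of \eqref{eq.b}.} Let $\chi=-y\mu_y=U_{yy}-U_y/y$. We have $LU_{yy}=f''U_y^2$ and $L(U_y/y)=2\chi/y^2$, so
\[L\chi+2y^{-2}\chi=f''U_y^2\geq0\quad\text{in }\Sigma_+\,.\]
Moreover $\chi=0$ on $\{y=0\}$. On $\{y=1\}$ the equation gives $U_{yy}=0$, so $\chi=-U_y>0$. Hence $\chi\geq0$ in $\Sigma_+$.

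\emph{Proof of \eqref{eq.lxy}.} The equation $Lm=0$ reads $\Delta\ell+|\nabla\ell|^2+f'=0$. Applying $\partial_x\partial_y$, we get
\[\Delta\ell_{xy}+2\nabla\ell\cdot\nabla\ell_{xy}+2\ell_{xy}\Delta\ell+(f'(U))_{xy}=0\,.\]
So $\chi=m\ell_{xy}=m(\log\mu)_{xy}$ satisfies
\[L\chi+2\big(|\nabla\ell|^2+f'\big)\chi=m\,(f'(U))_{xy}\,.\]
By the first inequality in \eqref{eq.a},
\[(f'(U))_{xy}=(p-1)(p-2)U^{p-3}\Big(U_{xy}+(p-3)\frac PU\Big)\geq0\,.\]
We have $\chi=0$ on $\{x=0\}$ and on $\{y=0\}$. Along $\{y=1\}$ we have $\ell_y=U_{yy}/U_y=0$, so $\chi=0$ there too. Hence $\chi\geq0$.
\end{proof}

\subsection{Monotonicity of $S$}
By \eqref{eq.lxy}, the system satisfied by $\nabla S$ is cooperative. We combine this with the positivity of the Witten Laplacian on $1$-forms, in the spirit of the approach of Helffer and Sj\"ostrand to correlation inequalities \cite{HS}.

\begin{lemma}\label{lem.mono}
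We have $S_x\geq0$ and $S_y\geq0$ in $\Sigma_{++}$.
\end{lemma}
\begin{proof}
Let $\omega=(\omega_1,\omega_2)=(\min(S_x,0),\min(S_y,0))$ in $\Sigma_{++}$. We extend $\omega_1$ evenly and $\omega_2$ oddly in $x$. Since $S_y=0$ on $\{x=0\}$, the field $\omega$ is bounded and Lipschitz on $\Sigma_+$. It vanishes on $\{y=1\}$, where $S_x=1$ and $S_y=-b_y\geq0$ for $x\geq0$. The coefficients $m^2$, $m^2\nabla\ell$, $m^2|\nabla\ell|^2$ and $m^2D^2\ell$ are bounded by $Cu_0^2$, and the first two vanish on $\{y=0\}$. So the integrations by parts below, all on $\Sigma_+$, have no boundary terms.

By \eqref{eq.S}, $\Delta S+2\nabla\ell\cdot\nabla S=0$. We take the gradient of this equation and test it against $m^2\omega$:
\[\int m^2|D\omega|^2=2\int m^2D^2\ell(\nabla S,\omega)\,.\]
The function $D^2\ell(\nabla S-\omega,\omega)$ is even in $x$. In $\Sigma_{++}$ it equals
\[\ell_{xy}\big((S_x)_+\,\omega_2+(S_y)_+\,\omega_1\big)\leq0\,.\]
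Therefore
\begin{equation}\label{eq.neg}
\int m^2\big(|D\omega|^2-2D^2\ell(\omega,\omega)\big)\leq0\,.
\end{equation}
On the other hand, with $\tau=m^{-2}\Div(m^2\omega)$, Bochner's formula gives
\begin{equation}\label{eq.Boch}
\int m^2\big(|D\omega|^2-2D^2\ell(\omega,\omega)\big)=\int m^2\big((\curl\omega)^2+\tau^2\big)\,.
\end{equation}
Indeed, for smooth fields the two integrands differ by the divergence of $m^2((\omega\cdot\nabla)\omega-\tau\omega)$. The general case follows by approximation with smooth fields vanishing on $\{y=1\}$.

From \eqref{eq.neg} and \eqref{eq.Boch}, we get $\curl\omega=0$ and $\Div(m^2\omega)=0$. So $\omega=\nabla\varphi$, where $\varphi$ is bounded and vanishes on $\{y=1\}$. Then $\int m^2|\omega|^2=-\int\varphi\Div(m^2\omega)=0$, that is, $\omega=0$.
\end{proof}

\subsection{A transport inequality}
The upper bound on $S_x$ comes from a first order identity.

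\begin{lemma}\label{lem.transport}
In $\Sigma_{++}$, we have $S_x\leq1$ and $b\leq y\cot\frac{\pi y}{2}$.
\end{lemma}
\begin{proof}
Let $\sigma=b/y=U_x/U_y$ and $G=\mu b_x=\sigma U_{xy}-U_{xx}$. We have
\[(\partial_x+\sigma\partial_y)G=\sigma^2U_{xyy}-U_{xxx}+(\sigma_x+\sigma\sigma_y)U_{xy}\,.\]
The equation gives $-U_{xxx}=U_{xyy}+f'U_x$ and
\[\sigma_x+\sigma\sigma_y=\frac{U_{xx}-\sigma^2U_{yy}}{U_y}=-\frac{f+(1+\sigma^2)U_{yy}}{U_y}\,.\]
Since $m\ell_{xy}=-U_{xyy}+U_{xy}U_{yy}/U_y$, we obtain
\begin{equation}\label{eq.transport}
(\partial_x+\sigma\partial_y)G=-(1+\sigma^2)\,m\,\ell_{xy}+\frac fm\Big(U_{xy}-\frac{f'}{f}U_xU_y\Big)\,.
\end{equation}
The right-hand side is non-positive by \eqref{eq.a} and \eqref{eq.lxy}.

Let $(x_0,y_0)\in\Sigma_{++}$, and solve $y'(x)=\sigma(x,y(x))$ with $y(x_0)=y_0$. As $0\leq\sigma\leq C(1-y)/y$, the solution exists for all $x\geq x_0$ and stays in $[y_0,1)$. Along it, $G$ is non-increasing, and it tends to $0$ by Lemma~\ref{lem.bounds}. Hence $G(x_0,y_0)\geq0$. This shows that $1-S_x=b_x\geq0$. The bound on $b$ then follows from \eqref{eq.limb}, since $\nu\leq\pi/2$.
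\end{proof}

\subsection{End of the proof}
\begin{proof}[Proof of Proposition~\ref{prop.K}]
By Lemma~\ref{lem.transport} and symmetry,
\[b^2+y^2\leq\frac{y^2}{\sin^2(\pi y/2)}<1\quad\text{in }\Sigma\,.\]
The function $K=yS_x-bS_y$ is even in $x$ and odd in $y$. By Lemmas~\ref{lem.mono} and~\ref{lem.transport}, we have $-bS_y\leq K\leq y$ on $\overline{\Sigma_{++}}$. It only remains to show that $bS_y<1$ in $\Sigma_{++}$.

We fix $x>0$ and regard all functions as functions of $y$. Let
\[\alpha=-\frac{\mu_x}{\mu}\,,\qquad\beta=-\frac{\mu_y}{y\mu}\,.\]
By \eqref{eq.lxy} and \eqref{eq.b}, $\alpha$ is non-increasing and $\beta\geq0$. We differentiate $b=-U_x/\mu$, and we use $U_{xy}=-y\mu_x$ and $-U_{xx}=f-\mu-y\mu_y$. This gives
\[S_y=-b_y=y(\alpha-b\beta)\,,\qquad S_x=2-\frac f\mu-b\alpha-y^2\beta\,.\]
In particular $bS_y\leq yb\alpha$. Since $S_x\geq0$ and $f\geq0$, we also have
\begin{equation}\label{eq.two}
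b\alpha+y^2\beta\leq2\,.
\end{equation}

Suppose that $y_0\,b(y_0)\,\alpha_0\geq1$ for some $y_0\in(0,1)$, where $\alpha_0=\alpha(y_0)$. By \eqref{eq.two}, $y_0\geq\frac12$. The function $y\cot\frac{\pi y}2$ is decreasing, equals $\frac12$ at $y=\frac12$, and is less than $\frac13$ at $y=\frac34$. So the number $t=\alpha_0y_0\geq1/b(y_0)$ satisfies $t\geq2$, and $t\geq3$ if $y_0\geq\frac34$.

For $0<y\leq y_0$ we have $\alpha\geq\alpha_0>0$, and \eqref{eq.two} gives
\[b\beta\leq\frac{b(2-b\alpha)}{y^2}\leq\frac1{\alpha y^2}\,,\qquad\text{hence}\qquad-\alpha_0b_y\geq\alpha_0^2\,y-\frac1y\,.\]
We integrate from $1/\alpha_0$ to $y_0$ and use \eqref{eq.two} once more:
\[2\geq\alpha_0\,b(1/\alpha_0)\geq\frac1{y_0}+\frac{t^2-1}2-\log t\,.\]
The right-hand side is increasing in $t\geq1$. If $y_0\leq\frac34$, it is at least $\frac43+\frac32-\log2>2$. If $y_0\geq\frac34$, it is at least $5-\log3>2$. This contradiction shows that $yb\alpha<1$, and thus $bS_y<1$.
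\end{proof}

\section{General channels and existence of minimizers}\label{sec.5}

\subsection{Tightening a path}
To pass from tubes to channels, we pull the path of Definition~\ref{def.channel} taut.

\begin{lemma}\label{lem.taut}
Every channel $\Omega$ contains $T_1(\gamma)$ for some curve $\gamma$ with $\|\kappa\|_\infty\leq1$.
\end{lemma}
\begin{proof}
Let $F=\R^2\setminus\Omega$. For large $n$, choose a locally finite set $F_n\subset F$ such that every point of $F$ is within $1/n$ of $F_n$. Choose $a_n\in(1-1/n,1)$ such that, among the circles of radius $a_n$ centered on $F_n$, no two are tangent and no three have a common point. This excludes only countably many radii. Let $E_n$ be the complement of the union of the corresponding open discs. Then $E_n$ is at distance at least $1-2/n$ from $F$, and the path $c$ lies in the interior of $E_n$. So there is a shortest path $\gamma_n$ from $c(-n)$ to $c(n)$ in $E_n$.

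Near each of its points, $E_n$ is the whole plane, the exterior of one disc, or a corner of opening less than $\pi$. The path $\gamma_n$ cannot pass through the vertex of a corner, since it could then be shortened. Outside one disc, a shortest path consists of segments and arcs of the circle that meet tangentially. Hence, in arc length, $\gamma_n'$ is Lipschitz with constant $1/a_n$.

The path $\gamma_n$ lies in $\Omega$ and joins two different components of $\Omega\setminus D$. We may thus assume that $\gamma_n(0)\in D$. The lengths of its two halves tend to infinity. By the Arzel\`a--Ascoli theorem, a subsequence converges in $\cC^1_{\mathrm{loc}}(\R)$ to a curve with $\|\kappa\|_\infty\leq1$ that stays at distance at least $1$ from $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo.1}~{\rm(ii)}]
Let $\gamma$ be given by Lemma~\ref{lem.taut}. If $\gamma$ is not a line, then (i) gives $\lambda(\Omega,p)\leq\lambda(T_1(\gamma),p)<\lambda(\Sigma,p)$.

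If $\gamma$ is a line, we may assume that $\Sigma\subset\Omega$, so that $\lambda(\Omega,p)\leq\lambda(\Sigma,p)$. In case of equality, the extension of $U$ by zero is a non-negative minimizer on the connected set $\Omega$. By the strong maximum principle it is positive there, so $\Omega=\Sigma$.
\end{proof}

\subsection{Excluding the escape to infinity}
\begin{proof}[Proof of Corollary~\ref{cor.exist} and end of the proof of Theorem~\ref{theo.2}]
We may assume that $\gamma$ is not a line, so that $\lambda:=\lambda(T_1(\gamma),p)<\lambda(\Sigma,p)$. The tubular coordinates show that $\Q$ is coercive on $\sH^1_0(T_1(\gamma))$, after reducing $\kappa_0$ if $V<0$. In particular $\lambda>0$.

Let $(\psi_n)$ be an $\sL^p$-normalized minimizing sequence that converges weakly and almost everywhere to $\psi$. Set $\delta_n=\psi_n-\psi$ and $a=\|\psi\|_{\sL^p}^p$. By weak convergence and the Brezis--Lieb lemma \cite{BL},
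\[\Q(\psi_n)=\Q(\psi)+\Q(\delta_n)+o(1)\,,\qquad\|\delta_n\|^p_{\sL^p}\to1-a\,.\]
Let $\chi(s)\in[0,1]$ be smooth, equal to $0$ for $|s|\leq R$ and to $1$ for $|s|\geq R+1$. On $\{|s|\leq R+1\}$, the sequence $\delta_n$ tends to $0$ in $\sL^2$ and in $\sL^p$. Comparing the metric with the flat one on the support of $\chi$, we get
\[\Q(\delta_n)\geq\Q(\chi\delta_n)+o(1)\geq\lambda(\Sigma,p)(1-a)^{2/p}-C\sup_{|s|\geq R}|\kappa(s)|+o(1)\,.\]
We let $n\to\infty$, and then $R\to\infty$:
\[\lambda\geq\lambda a^{2/p}+\lambda(\Sigma,p)(1-a)^{2/p}\geq\lambda a+\lambda(\Sigma,p)(1-a)\,.\]
Hence $a=1$, and $\psi$ is a minimizer.
\end{proof}

\section{The curvature term in thin waveguides}\label{sec.6}
We now prove Theorem~\ref{theo.3}. Here $V=0$, and we write $\lambda_0=\lambda(\Sigma,p)$.

\subsection{The effective constant}
Let $U$ be a ground state. The function $g=m|\nabla S|^2$ is odd in $y$ and is not zero. By Lemma~\ref{lem.MP}~(i), $L$ has a positive inverse on odd functions. We define
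\begin{equation}\label{eq.c}
\mathfrak{c}(U)=\frac{\langle L^{-1}g,g\rangle}{\|U\|^2_{\sL^p}}>0\,,\qquad\mathfrak{c}=\sup_U\mathfrak{c}(U)\,,
\end{equation}
where the supremum is over the ground states. We will see that it is attained, so their uniqueness is not needed. For $t\in\R$, let
\[\mathcal{B}_t(w)=\langle Lw,w\rangle+2t\langle q,w\rangle+t^2\int_\Sigma y_1^2U_x^2\,,\qquad q=-m-2y_1U_{xx}\,.\]

\begin{lemma}\label{lem.B}
The minimum of $\mathcal{B}_t$ over the functions of $\sH^1_0(\Sigma)$ that are odd in $y$ equals $-t^2\langle L^{-1}g,g\rangle$.
\end{lemma}
\begin{proof}
Let $w_0=\frac12b^2m\in\sH^1_0(\Sigma)$, a choice suggested by the first order expansion of the rolling map. By \eqref{eq.S}, $\Div(m^2\nabla b)=2mm_x$. Since $bm=-y_1U_x$, we get
\[Lw_0=-m|\nabla b|^2-2bm_x=-m|\nabla b|^2+2mb_x+2y_1U_{xx}\,.\]
Thus $Lw_0+q=-g$. An integration by parts in $x$ then gives
\begin{align*}
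\langle Lw_0+2q,w_0\rangle&=-\frac12\int b^2m^2\big(1+|\nabla S|^2\big)+\int y_1^2\,b\,U_xU_{xx}\\
&=-\frac12\int b^2m^2\big(2-b_x+|\nabla b|^2\big)\,.
\end{align*}
Testing \eqref{eq.S} against $b^3$ shows that $\int b^2m^2(b_x-|\nabla b|^2)=0$. So $\langle Lw_0+2q,w_0\rangle=-\int y_1^2U_x^2$, and
\[\mathcal{B}_t(tw_0+w)=\langle Lw,w\rangle-2t\langle g,w\rangle\,.\]
The minimum is reached at $w=tL^{-1}g$.
\end{proof}

\subsection{Expansion of the Sobolev quotient}
Given $s_h\in\R$, we use tubular coordinates with $s=s_h+hx$, and we set $k_h=h\,\kappa(s_h+hx)\cdot y$. Then $\lambda(T_h(\gamma),p)=h^{d-2-2d/p}\lambda_h$, where $\lambda_h$ is the infimum of $\cE_h/\cN_h^{2/p}$ on $\sH^1_0(\Sigma)$, and
\[\cE_h(u)=\int_\Sigma\frac{u_x^2}{1-k_h}+(1-k_h)|\nabla_yu|^2\,,\qquad\cN_h(u)=\int_\Sigma(1-k_h)|u|^p\,.\]
Consider a sequence $h\to0$ along which $\kappa(s_h)$ converges. After an orthogonal change of the variable $y$, the limit is $\kappa_*e_1$ with $\kappa_*\geq0$.

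\begin{lemma}\label{lem.exp}
Assume that $u_h$ tends to a ground state $U$ in $\sH^1_0(\Sigma)$. Let $v_h$ and $w_h$ be the even and odd parts of $u_h$ in $y$. Then
\[\cE_h(u_h)-\lambda_0\cN_h(u_h)^{2/p}=\Q(v_h)-\lambda_0\|v_h\|^2_{\sL^p}+\mathcal{B}_{h\kappa_*}(w_h)+o\big(h^2+\|w_h\|^2_{\sH^1}\big)\,.\]
\end{lemma}
\begin{proof}
We write $r_h$ for any remainder of the stated size. We have $v_h\to U$ and $w_h\to0$ in $\sH^1_0(\Sigma)$. The functions $k_h/h$ are odd in $y$, uniformly bounded, and converge pointwise to $\kappa_*y_1$. Using $\frac1{1-k}=1+k+\frac{k^2}{1-k}$ and dropping the odd integrands, we find
\begin{multline*}
\cE_h(u_h)=\Q(v_h)+\Q(w_h)+2h\kappa_*\int y_1\big(U_x\,\partial_xw_h-\nabla_yU\cdot\nabla_yw_h\big)\\
+h^2\kappa_*^2\int y_1^2U_x^2+r_h\,.
\end{multline*}
Since $u\mapsto\int|u|^p$ is of class $\cC^2$ on $\sL^p$, we find in the same way
\[\cN_h(u_h)=\|v_h\|^p_{\sL^p}+\frac{p(p-1)}2\int U^{p-2}w_h^2-ph\kappa_*\int y_1U^{p-1}w_h+r_h\,.\]
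By \eqref{eq.norm}, it follows that
\[\lambda_0\cN_h(u_h)^{2/p}=\lambda_0\|v_h\|_{\sL^p}^2+(p-1)\int U^{p-2}w_h^2-2h\kappa_*\int y_1U^{p-1}w_h+r_h\,.\]
Finally, an integration by parts and \eqref{eq.NLS} give
\[\int y_1\big(U_x\,\partial_xw_h-\nabla_yU\cdot\nabla_yw_h+U^{p-1}w_h\big)=\langle q,w_h\rangle\,.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo.3}]
We may assume that $\|\kappa\|_\infty>0$. For the upper bound, we fix a ground state $U$ and a point $s$. We take $s_h=s$ and $u_h=U+hw$, where $w$ is the odd minimizer of $\mathcal{B}_{|\kappa(s)|}$. We apply Lemmas~\ref{lem.B} and~\ref{lem.exp}, and then optimize in $U$ and $s$:
\begin{equation}\label{eq.ub}
\limsup_{h\to0}h^{-2}(\lambda_h-\lambda_0)\leq-\mathfrak{c}\,\|\kappa\|_\infty^2\,.
\end{equation}

For the lower bound, take any sequence $h\to0$ and functions $u_h\geq0$ whose quotient is at most $\lambda_h+h^3$. We normalize them by $\|u_h\|_{\sL^p}^{p-2}=\lambda_0$. Since $k_h=O(h)$, they form a minimizing sequence for $\lambda_0$. After extraction and a suitable choice of $s_h$, the functions $u_h$ converge to a ground state $U$, and $\kappa(s_h)$ converges.

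In Lemma~\ref{lem.exp} we have $\Q(v_h)\geq\lambda_0\|v_h\|^2_{\sL^p}$. By Lemma~\ref{lem.MP}~(i), the error $o(\|w_h\|^2_{\sH^1})$ only multiplies $\langle Lw_h,w_h\rangle$ by $1+o(1)$. Hence, along the subsequence,
\begin{equation}\label{eq.lb}
\liminf h^{-2}(\lambda_h-\lambda_0)\geq-\mathfrak{c}(U)\,\kappa_*^2\,.
\end{equation}
Comparing \eqref{eq.ub} and \eqref{eq.lb}, we get $\mathfrak{c}=\mathfrak{c}(U)<\infty$ and $\kappa_*=\|\kappa\|_\infty$. As the sequence was arbitrary, the expansion follows.

This argument applies to the moduli of the minimizers. Along a subsequence of any sequence, their $\sL^p$ mass therefore concentrates at scale $h$ around points $s_h$ with $|\kappa(s_h)|\to\|\kappa\|_\infty$. The last assertion follows from the uniform continuity of $\kappa$.
\end{proof}

\section{Some perspectives}\label{sec.7}
The whole range $\|\kappa\|_\infty\leq1$ is reached here only in the cases of Theorem~\ref{theo.1} and Remark~\ref{rem.V}. In the other cases we do not know whether $\kappa_0$ can be taken equal to $1$. For $d=3$ and $V=0$, it would be enough to extend Proposition~\ref{prop.K}, but the analogue of \eqref{eq.chik} contains an extra term of unfavorable sign. For $d=2$ and large $V$, the limit \eqref{eq.limb} shows that $|K|$ exceeds $1$ in the tail of $U$. The rolling map can then fold, and a further idea is needed.

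The symmetry of the cross section is used in an essential way, whereas the linear theorem holds for arbitrary untwisted cross sections \cite{CDFK}. Without symmetry, a term linear in the curvature may appear in Theorem~\ref{theo.3}. It would be interesting to know whether some bends can then repel the nonlinear ground state.

\end{document}
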